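\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\title{The largest slope of the Uemura plot and the possible penetration depth curves of two-dimensional superconducting networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For two-dimensional superconductors governed by classical phase fluctuations, the relation between $T_c$ and the stiffness $\rho_s\propto\lambda^{-2}$ is studied. It is proved that the bound $T_c\le(\pi/2)\rho_s(0)$ is approached arbitrarily closely by the ordinary XY model on periodic subgraphs of the square lattice. More generally, every non-increasing curve with $\rho_s(T)\ge 2T/\pi$ below $T_c$ is a limit of stiffness curves of periodic planar Josephson networks. The same curves occur in stacks with any interlayer coupling. The Nelson--Kosterlitz condition is therefore the only universal restriction on a decreasing curve $\lambda^{-2}(T)$.
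\end{abstract}

{\bf 1. Introduction}.
In underdoped high-temperature superconductors $T_c$ is roughly proportional to $\lambda^{-2}(0)$, where $\lambda$ is the penetration depth [1]. Since $\lambda^{-2}$ measures the phase stiffness $\rho_s$ of a layer, this Uemura plot suggests a Berezinskii--Kosterlitz--Thouless (BKT) transition. Sergeeva [2] combined a self-consistent equation for the stiffness with the Nelson--Kosterlitz relation [3] for an isotropic plane,
\begin{equation}\label{NK}
T_c=\frac{\pi}{2}\,\rho_s(T_c^-),\qquad k_B=1 .
\end{equation}
The result was a single curve $y=\exp[-T/(eT_cy)]$ for $y=\lambda^2(0)/\lambda^2(T)$, and the slope $T_c/\rho_s(0)=\pi/2e\approx0.58$. These were proposed as a certificate of two-dimensionality.

The best general statement now available is the inequality
\begin{equation}\label{EK}
T_c\le\frac{\pi}{2}\,\rho_s(0),
\end{equation}
which follows from (\ref{NK}) whenever $\rho_s(T)\le\rho_s(0)$ [4--6]. It can fail in quantum models whose stiffness grows with temperature [7]. For classical ferromagnetic phase models it holds, but the known ratios lie well below $\pi/2$. On the square lattice they are $0.89$ for the XY model and $1.33$ for the Villain model [8]. Carlson et al.\ [9] found the ratio and the shape of the curve to be rather insensitive to the details of the models they simulated. The closest earlier work is that of Loh and Carlson [10], who asked how to maximize $T_c/\rho_s(0)$ by inhomogeneity. They found that framework patterns raise the ratio, and noted that (\ref{EK}) limits the gain to $76\%$. To my knowledge no network approaching this limit has been given.

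Here it is shown that the limit can be approached, and the possible decreasing curves $\rho_s(T)$ are determined. The networks are perforated by dilute holes on many scales. Holes of area fraction $c$ lower the stiffness by a fraction $2c$, as in the differential scheme for composites [11]. The vortices that they carry have weight $o(c)$ as long as $\rho_s>2T/\pi$. Many generations of holes can thus lower $\rho_s(0)$ to nearly $2T/\pi$ with almost no thermal loss.

To prove this, the vortex gas must be controlled up to the exact threshold. The BKT phase was established by Fr\"ohlich and Spencer [12], and the threshold at small fugacity was reached in [13,14]. The critical exponent of the uniform XY model is treated in the recent preprint [15]. These works concern homogeneous media, so a separate proof is given in Section 4. It borrows from [12] the idea of convex decompositions and of integrating out one Gaussian mode per charge. It borrows from [16] the sorting of sparse defects into islands. The comparison of networks uses an inequality of Regev and Stephens-Davidowitz [17], which was applied to XY and Villain models in [18].

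\medskip
{\bf 2. Limiting dependence of $T_c(\lambda^{-2}(0))$}.
A network is a doubly periodic planar graph, with parallel links allowed. Each node has a phase $\theta_x$ and each link has a coupling $J_e>0$. The weight of the link $e=(x,y)$ depends on $u=\theta_x-\theta_y-A_e$, where $A_e$ is the line integral of the vector potential. It equals $\exp(J_e\cos u/T)$ for a {\it Josephson link} (XY model), and $\sum_n\exp[-J_e(u+2\pi n)^2/2T]$ for a {\it London link} (Villain model).

The penetration depth is set by the response to a slowly varying transverse field [19]. Let $g\ne0$ be smooth and supported in the unit disc. Put $g_L(x)=g(x/L)$ and $A=(-\partial_2g_L,\partial_1g_L)$, so that $\int|A|^2=\|\nabla g\|_2^2$. With $Z$ the partition function of a box with free boundary,
\begin{equation}\label{def}
\rho_s(T)=\lim_{L\to\infty}\ \lim_{{\rm box}\to\mathbb R^2}\
\frac{-T\,\partial_s^2\ln Z(sA)|_{s=0}}{\|\nabla g\|_2^2}.
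\end{equation}
At $T=0$ the numerator is the spin-wave expression $\min_\chi\sum_eJ_e(A_e-\nabla_e\chi)^2$. The limits are not assumed to exist. Every lower bound below is proved for the lower limit, and every upper bound for the upper limit, for all $g$. The temperature $T_c$ is the supremum of those $T$ at which $\rho_s>0$.

\smallskip
{\bf Theorem 1.} {\it For every $\eps>0$ there is a periodic subgraph of the square lattice, with square symmetry and equal Josephson couplings, such that $\rho_s(0)>0$ and
\begin{equation}\label{th1}
(1-\eps)\rho_s(0)\le\rho_s(T)\le\rho_s(0)\quad\text{for}\quad
\eps\rho_s(0)\le T\le(1-\eps)\frac\pi2\rho_s(0).
\end{equation}
For London links the same holds without the lower restriction on $T$.}

\smallskip
In the next statement the unit of energy is the desired transition temperature.

\smallskip
{\bf Theorem 2.} {\it Let $\rho_*$ be a non-increasing function on $[0,\infty)$, with $\rho_*(T)\ge2T/\pi$ for $T<1$ and $\rho_*(T)=0$ for $T\ge1$. For every $0<\eps<1/2$ there is a network of Josephson links, and one of London links, such that $|\rho_s(0)-\rho_*(0)|\le\eps\rho_*(0)$ and
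\begin{equation}\label{th2}
(1-\eps)\,\rho_*(T+\eps)\le\rho_s(T)\le(1+\eps)\,\rho_*(T-\eps)\qquad(T\ge\eps).
\end{equation}
In particular $|T_c-1|\le\eps$. For $T\le1$ these bounds also hold, per layer, in a stack of any number of copies with arbitrary ferromagnetic interlayer coupling.}

\smallskip
The proofs do not use (\ref{NK}). That relation is taken from the literature only for the converse, namely that no larger slope and no other decreasing curve can occur.

Two inequalities are used throughout. Let the link weights be $e^{-U_e(u)}$ with $TU_e''\le c_e$. Changing the gauge, differentiating twice and dropping a variance gives, for any function $\chi$ on the nodes,
\begin{equation}\label{up}
-T\,\partial_s^2\ln Z(sA)|_{s=0}\le\sum_ec_e(A_e-\nabla_e\chi)^2 .
\end{equation}
For both types of link one may take $c_e=J_e$. Hence $\rho_s(T)\le\rho_s(0)$.

Fourier expansion turns the left side of (\ref{up}) into $T\langle(\sum_en_eA_e)^2\rangle$. The average is over conserved integer currents with weight $\prod_ew_e(n_e)$. Here $w_e(n)=e^{-Tn^2/2J_e}$ for a London link, and $w_e(n)=I_n(J_e/T)$ for a Josephson link. Call a sequence $w$ {\it $\tau$-admissible} if
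\[
w(n)\,e^{\tau n^2/2}=\int e^{sn}\,d\nu(s)\qquad(n\in\Z)
\]
for some positive measure $\nu$. This property persists when $\tau$ is increased. The values of $\tau$ add for links in series.

\smallskip
{\bf Lemma 1.} {\it For a centred Gaussian weight on a lattice, the second moment of a linear function does not increase when the lattice is replaced by a sublattice, or when the quadratic form is increased. In a network, $\langle(\sum n_eA_e)^2\rangle$ does not increase when some links are deleted and the remaining weights, assumed $\tau_e$-admissible, are replaced by $e^{-\tau_en^2/2}$.}

\smallskip
{\it Proof.} For any lattice $\mathcal L$, the function $\Theta(x)=\sum_{y\in\mathcal L}e^{-|y+x|^2/2}$ satisfies [17]
\[
\Theta(x)^2\Theta(y)^2\le\Theta(0)^2\,\Theta(x+y)\Theta(x-y).
\]
At second order in $y$ this says that the Hessian of $\ln\Theta$ is smallest at $x=0$. So the covariance on a shifted lattice is at least the covariance on the unshifted one. In each case of the lemma, the original law is a mixture of shifted versions of the new law. To see this, condition on the coset of the sublattice, or write the ratio of the two Gaussian weights as a Laplace transform, or condition on the deleted currents and on the variables $s_e$. $\square$

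\medskip
{\bf 3. Stiffness of the perforated lattice at $T=0$}.
Take the square lattice with coupling $J$, and label its faces by $\Z^2$. Let $m$ and $\Lambda/10$ be large integers, and put $\ell_j=\Lambda^j/10$. The {\it holes of generation $j$} are the closed discs of radius $\ell_j/m$ centred at the points of $\ell_j\Z^2$. The network $\cN_k$ is obtained by deleting each link whose two adjacent faces lie in one hole of generation at most $k$. Put
\[
\sigma_k=J\exp(-2\pi k/m^2).
\]

{\bf Proposition.} {\it For $0<\eps<1/10$ there is $\kappa_0>0$ with the following property. For every $S>0$ and all large $m$ one can choose $\Lambda$ so that every London network $\cN_k$ with $\sigma_k\ge Je^{-S}$ satisfies}
\begin{gather}
\rho_s(0)\le(1+\eps)\sigma_k,\label{P1}\\
\rho_s(T)\ge(1-\eps)\sigma_k\quad\text{for}\quad0<T\le\min\{\kappa_0J,\ (1-\eps)\pi\sigma_k/2\}.\label{P2}
\end{gather}

Theorem 1 for London links follows by taking $S$ and $k$ so large that $\pi\sigma_k/2\le\kappa_0J$, and renaming $\eps$. Inequality (\ref{P1}) is proved here for all sufficiently large $\Lambda$, and (\ref{P2}) is proved in Section 4.

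For a vector $a$, consider in the unit cell the continuous function equal to
\[
(a\cdot y)\,\frac{1+m^{-2}|y|^{-2}}{1+4m^{-2}}\qquad(1/m\le|y|\le1/2),
\]
equal to $a\cdot y$ for $|y|>1/2$, and linear for $|y|<1/m$. Its Dirichlet integral outside the hole is $[1-2\pi/(m^2+4)]|a|^2$. After smoothing it has the form $a\cdot(y+X(y))$, with $X$ smooth and periodic. The integral is then at most $(1-2\pi m^{-2}+Cm^{-3})|a|^2$. Here and below $C$ denotes absolute constants.

Set $u_{k+1}=a\cdot x$ and $u_j=u_{j+1}+\ell_jX(x/\ell_j)\cdot\nabla u_{j+1}$. By induction the derivatives of $u_j$ of order $p\ge1$ are $O(\ell_j^{1-p})$, with constants independent of $\Lambda$. Therefore $u_1=a\cdot(x+Y(x))$ with $Y$ periodic, and
\[
\nabla u_1=(1+\nabla X(x/\ell_1))\cdots(1+\nabla X(x/\ell_k))\,a+O(1/\Lambda).
\]
As $\Lambda\to\infty$, lattice differences of $u_1$ approach its derivatives, and the points $x/\ell_j$ modulo $\Z^2$ become independent and uniform. Average over these points in the order $j=1,\dots,k$. Since $k\le Sm^2/2\pi$, the sum of $J(\nabla_eu_1)^2$ over $\cN_k$, per unit area, is at most
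\[
J(1-2\pi m^{-2}+Cm^{-3})^k|a|^2+o(1)\le(1+\eps)\sigma_k|a|^2
\]
for large $m$ and $\Lambda$. Finally take $\chi=-A\cdot Y$. On every link of the full square lattice,
\begin{equation}\label{gauge}
A_e-\nabla_e\chi=A(x_e)\cdot\nabla_e(x+Y)+O(L^{-2}),
\end{equation}
where $x_e$ is an endpoint of $e$, and only $O(L^2)$ links contribute. This gives (\ref{P1}).

\medskip
{\bf 4. Stiffness of the perforated lattice at $T>0$}.
Fix $k$ and $T$ as in (\ref{P2}), and put
\[
\delta=\eps/10,\quad\alpha=\eps/3,\quad\kappa=(1+\delta)T/J,\quad w_*=(1+\delta)^3J/\sigma_k .
\]
The condition on $T$ gives
\begin{equation}\label{thr}
\frac{\pi}{\kappa w_*}\ge\frac{2}{(1+\delta)^4(1-\eps)}\ge2+3\alpha .
\end{equation}
This says that the energy of a vortex exceeds its entropy. Below, $B(x,r)$ is a closed disc and $H^r$ is the closed $r$-neighbourhood of a set $H$.

\smallskip
{\it Height field.} Count the exterior $H_\infty=\{|x|\ge2L\}$ as one more hole, later than all generations. Let $V$ be the space of real functions on $\Z^2$ that are constant on each hole and vanish on $H_\infty$. Let $\cE(\phi)$ be the sum of the squared nearest-neighbour differences of $\phi$.

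The rotated gradients of the integer functions $h\in V$ form a sublattice of the currents on $\cN_k$. For them $\sum n_eA_e=\pm(h,f)$, where $f_y$ is the flux through the face $y$. Note that $\|f\|_1=O(1)$, $\|f\|_2=O(1/L)$ and $|(g_L,f)|\to\|\nabla g\|_2^2$. By Lemma 1 it suffices to bound $\E(h,f)^2$ from below for the weight $\exp[-T\cE(h)/2J]$.

The coordinates on $V$ are the values at ordinary sites, which lie in no hole, and the values on clusters of holes. Let $\gamma$ be the Gaussian measure $\propto e^{-\kappa\cE(\phi)/2}$ on $V$. Let $\zeta$ have independent centred Gaussian coordinates. Their variance is $v_0=\delta/16\kappa$ at ordinary sites, and a very small $v_1\le1/L$ on clusters. Since $\cE(\phi)\le8\|\phi\|_2^2$, the covariance of $\zeta$ is at most $\delta$ times that of $\gamma$. So $\phi+\zeta$ has covariance at most $(J/T)\cE^{-1}$.

By Lemma 1 we may therefore take $h=\phi+\zeta$ conditioned to be integer. The law of $\phi$ is then $\gamma$ multiplied by one function
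\[
\vartheta_v(t)=\sum_ne^{-2\pi^2vn^2}\cos2\pi nt,\qquad v=v_0\text{ or }v_1,
\]
of each coordinate. For $v\ge1/10$ one has $|\vartheta_v-1|\le3e^{-2\pi^2v}$.

A {\it factor} is a non-negative function
\[
F(\phi)=\sum_\omega z_\omega\cos2\pi(\omega,\phi),\qquad z_\omega\ge0,\quad\sum_\omega z_\omega<\infty,
\]
where each real vector $\omega$ has integer total charge $Q=\sum_y\omega_y$. Its support is the union of the supports of these vectors. Products of factors are factors. The {\it neutral part} $\bar F(\phi)=\int_0^1F(\phi+t)\,dt$ is the factor made of the terms with $Q=0$.

Multiplying a centred Gaussian measure by a factor cannot increase the second moment of a linear function $l$. Indeed, $\E[l^2\cos l']\le\E l^2\,\E\cos l'$ for centred jointly Gaussian $l,l'$. The integer condition on $\phi+\zeta$ is a limit of factors, so
\[
\E(\zeta,f)^2\le v_0\|f\|_2^2+v_1\|f\|_1^2\to0 .
\]
It remains to bound $\E(\phi,f)^2$ from below.

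\smallskip
{\bf Lemma 2.} {\it Let $\phi$ have law $\propto F_0\prod_IF_I\,d\gamma$, where $F_0$ and the $F_I$ are factors. Let $a_I\in V$ be nonzero functions with disjoint, non-adjacent supports. Suppose that $a_I=1$ on the support of $F_I$ and that $F_0(\phi+ta_I)=F_0(\phi)$. Put $v_I=1/\kappa\cE(a_I)$ and suppose that $|\vartheta_{v_I}-1|\le q<1/2$. Then one can construct a field $\phi'$ and a set of surviving indices, using fresh independent uniform variables $U_I\in[0,1]$, with these properties.

{\rm(i)} The index $I$ survives only if $U_I\le2q$.

{\rm(ii)} Given the surviving set, $\phi'$ has a law of the same form. If $I$ does not survive, $F_I$ is replaced by $\bar F_I$. If it survives, $F_I$ is replaced by a factor supported within distance $1$ of the support of $a_I$.

{\rm(iii)} $\E(\phi-\phi',f)^2\le4\sum_Iv_I(a_I,f)^2$.}

\smallskip
{\it Proof.} Put $\xi_I(\phi)=\cE(\phi,a_I)/\cE(a_I)$ and $\psi=\phi-\sum\xi_Ia_I$. Under $\gamma$, the field $\psi$ and the $\xi_I$ are independent, and $\xi_I$ has variance $v_I$. Let $\phi'=\psi+\sum\xi_I'a_I$, with fresh Gaussian variables $\xi'_I$ of variance $v_I$. Integrating over the old $\xi_I$ shows that $\phi'$ has law $\propto F_0\prod F_I^\sharp\,d\gamma$, where
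\begin{align*}
F_I^\sharp(\phi)&=\int_0^1\vartheta_{v_I}(t)\,F_I(\phi-\xi_I(\phi)+t)\,dt\\
&=\sum_\omega z_\omega e^{-2\pi^2v_IQ^2}\cos2\pi[(\omega,\phi)-Q\xi_I(\phi)] .
\end{align*}
Put $F_I'=F_I^\sharp-(1-q)\bar F_I$. The first formula gives $0\le F'_I\le2q\bar F_I$, and hence $F_I'/F_I^\sharp\le2q$. The second shows that $F_I'$ is a factor with the stated support.

Let $I$ survive when $U_I<F'_I(\phi')/F^\sharp_I(\phi')$. This gives (i) and (ii). Each of the sums $\sum\xi_I(a_I,f)$ and $\sum\xi'_I(a_I,f)$ has second moment at most $\sum v_I(a_I,f)^2$, which gives (iii). $\square$

\smallskip
{\it Description at scale $r$.} Lemma 2 will be applied at growing scales. The {\it history} is the sequence of surviving sets so far. It does not include the values of the uniform variables, which will be called {\it coins}. At each step every point of the relevant grid carries a fresh coin.

At scale $r$ there is a list $\cH$ of untreated holes, which always contains $H_\infty$. The history determines a finite set $D\subset r\Z^2$ of defects, an operator $\cR$ and a bounded weight $W\ge0$ on the plane. Call a function $u$ on the plane {\it adapted} if it is continuous with finite Dirichlet integral, is constant on each $B(x,2r)$ with $x\in D$ and on each $H^{2r}$ with $H\in\cH$, and vanishes on $H_\infty^{2r}$. Three properties will be maintained.

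(a) Given the history, the current field has law $\propto G\prod_{x\in D}F_x\prod_{H\in\cH}F_H\,d\gamma$. Here $G$, $F_x$ and $F_H$ are factors, $F_x$ is supported in $B(x,r)$, and $F_H$ is supported in $H^r$.

(b) For $y\in\Z^2$, the value $\cR u(y)$ is an average of $u$ over a probability measure on $B(y,r)$. If $u$ is adapted, then $\cR u\in V$, $G(\phi+t\cR u)=G(\phi)$, and
\[
\cE(\cR u)\le\int W|\nabla u|^2 .
\]

(c) The set $D$ is contained in a random set $\hat D\subset r\Z^2$. The event $x\in\hat D$ depends only on the coins, of all steps so far, located in $B(x,r)$. Its probability is at most a number $p$.

At the start $r=1$, $G=1$ and $W=1$. The operator $\cR$ averages over unit squares, so that (b) follows from Jensen's inequality. The factor $\vartheta_{v_1}$ of each cluster is assigned to one of its holes. At ordinary sites write $\vartheta_{v_0}=(1-q_0)+(\vartheta_{v_0}-1+q_0)$, with $q_0=3e^{-2\pi^2v_0}$. Choose between the two terms by a coin, as in Lemma 2, and let $D$ be the set of sites where the second is chosen. Then (c) holds with $p=2q_0$, which is as small as we wish if $\kappa_0$ is small.

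There are three kinds of step. In each, $W\le w_*$ is assumed, and this is verified afterwards. When the scale changes to $r'$, the {\it parent} of a point is the nearest point of $r'\Z^2$, which is within $0.71r'$. Factors passed to the same parent are multiplied, and the parents that receive a factor form $D'$.

\smallskip
{\it Step A: from $r$ to $r'=Mr$, where $M\ge10^5$.} Put $b=r'/100$. An {\it island} is a nonempty set $I\subset D$ of diameter at most $4r$, at distance more than $10b$ from $D\setminus I$ and from all holes of $\cH$. Distinct islands are disjoint.

Suppose that $x\in D$ lies in no island. If $x$ is within $11b$ of a hole $H\in\cH$, absorb $F_x$ into $F_H$. Otherwise pass $F_x$ to its parent. In the latter case there is $y\in D$ with $2r<|x-y|\le11b$, since otherwise $D\cap B(x,2r)$ would be an island.

For each island choose $c\in I$. Let $u_I$ equal $1$ on $B(c,6r)$, equal $0$ outside $B(c,b)$, and be harmonic in between. It is adapted, so $a_I=\cR u_I$ satisfies $\cE(a_I)\le2\pi w_*/\ln(M/600)$. By (\ref{thr}),
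\[
|\vartheta_{v_I}-1|\le3(M/600)^{-2-3\alpha}\le M^{-2-2\alpha}=q
\]
once $M$ is large in terms of $\eps$. Apply Lemma 2 to the factors $F_I=\prod_{x\in I}F_x$, using the coin at $c$. Neutral parts are absorbed into $G$, and a surviving factor goes to the parent of $c$. This gives (a) at scale $r'$.

Let $\eta$ be the uniform density on $B(0,b)$. Let $P$ replace $u$ on each island's disc $B(c,12r)$ by $\chi\bar u+(1-\chi)u$. Here $\bar u$ is the mean of $u$ over that disc, and $\chi$ is a standard cutoff supported in it and equal to $1$ on $B(c,6r)$. Put
\[
\cR'u=\cR P(\eta*u).
\]
This is an average of range $25r+b\le r'$. If $u$ is adapted at scale $r'$, then $P(\eta*u)$ is adapted at scale $r$. Moreover $\cR'u$ is constant on each $B(c,5r)$, which contains the support of $\bar F_I$. By the Poincar\'e inequality, $P$ increases the Dirichlet integral in each disc by at most an absolute factor. With Jensen's inequality this gives (b), with
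\begin{equation}\label{W}
W'=\eta*\bigl(W+C\|W\|_\infty1_{\mathcal Z}\bigr),\qquad\mathcal Z=\bigcup_IB(c,12r).
\end{equation}
The islands are more than $10b$ apart, so $\|W'\|_\infty\le(1+CM^{-2})\|W\|_\infty$.

Let $\hat D'$ consist of the parents of those $x\in\hat D$ whose coin is at most $2q$, or for which some $y\in\hat D$ has $2r<|x-y|\le11b$. For such a pair the events $x\in\hat D$ and $y\in\hat D$ are independent. A parent has at most $4M^2$ children, and there are at most $M^2$ choices of $y$. So (c) holds with
\begin{equation}\label{rec}
p'=8M^{-2\alpha}p+4M^4p^2 .
\end{equation}

A {\it run} is a sequence of Steps A with ratios $M_i=2^iM$, $i=0,1,\dots$, starting from a constant weight $w$ and a bound $p_0$. Denote its scales by $r_i$. Fix an integer $M$, depending only on $\eps$, so large that the preceding estimates hold, that $M^\alpha\ge16$, and that $\|W\|_\infty\le(1+\delta)w$ throughout a run.

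The numbers $M_i^5\prod_{j<i}M_j^{-\alpha}$ are bounded. So there is $p_*>0$, depending only on $\eps$, for which induction in (\ref{rec}) gives
\begin{equation}\label{decay}
p_i\le p_0\,(r_i/r_0)^{-\alpha}\qquad\text{whenever }p_0\le p_* .
\end{equation}
In particular $\sum_ip_i\le2p_0$.

\smallskip
{\it Step B: return to a constant weight after a run of $n$ steps.} For $x\in r_n\Z^2$ put
\[
d(x)=\sum_{i<n}(r_i/r_n)^2\,|D_i\cap B(x,0.8r_n)| ,
\]
and define $\hat d(x)\ge d(x)$ in the same way from the sets $\hat D_i$. Iterate (\ref{W}). The last kernel $\eta$ is at most $Cr_n^{-2}$, and the ranges of all the kernels add up to at most $0.02r_n$. Hence $W\le w(1+Cd(x))$ on the square of side $r_n$ centred at $x$.

Add to $D$, with $F_x=1$, every $x$ with $d(x)>9p_0$. Add to $\hat D$ every $x$ with $\hat d(x)>9p_0$. Adapted functions are now constant on the exceptional squares. So (b) holds with the constant weight
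\begin{equation}\label{B}
w(1+Cp_0).
\end{equation}
The mean of $\hat d(x)$ is at most $8p_0$. By the finite range of dependence in (c), its standard deviation is at most $C\sum_{i<n}r_i/r_n\le C/M_{n-1}$. By Chebyshev's inequality and (\ref{decay}), property (c) holds with a bound $p$ that tends to zero as $n\to\infty$. This bound does not depend on $T$, $k$ or $L$.

\smallskip
{\it Step C: treatment of one generation of holes.} Let $\ell$ be the period of the earliest generation in $\cH$. Suppose that $r=\ell/m^2$, that $W$ is a constant $w$, and that $p\le m^{-7}$. Put $r'=10\ell$ and $t=\ell/m+2r$.

Consider a hole $H$ of this generation, with centre $c$. If $B(c,\ell)$ meets a later hole, absorb $F_H$ into the factor of that hole. If it does not, but meets $D$, pass $F_H$ to the parent of $c$. Pass all the $F_x$ to their parents.

For each remaining hole let $u_H$ equal $1$ on $B(c,t)$, equal $0$ outside $B(c,\ell/4)$, and be harmonic in between. It is adapted, and $a_H=\cR u_H$ satisfies $\cE(a_H)\le2\pi w_*/\ln(m/8)$. By (\ref{thr}), Lemma 2 applies with $q=m^{-2-2\alpha}$ for large $m$. Absorb the neutral parts into $G$, pass the survivors to the parents of their centres, and remove the generation from $\cH$. This gives (a).

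Let $\hat D'$ consist of the parents of the centres whose coin is at most $2q$, together with the points $x'$ for which $B(x',0.9r')$ meets $\hat D$. For large $m$, property (c) then holds with
\begin{equation}\label{pC}
Cm^{-2-2\alpha}+Cm^4p\le m^{-2-\alpha}=p' .
\end{equation}

Now let $\eta$ be the uniform density on a centred square of side $\ell$. Let $P$ modify $u$ in every disc $B(c,\ell/2)$, $c\in\ell\Z^2$, as follows. On $B(c,t)$ the new function equals the mean of $u$ over the outer circle. In the annulus it is harmonic, and it agrees with $u$ on the outer circle. Again put $\cR'u=\cR P(\eta*u)$, an average of range less than $r'$. As before, $P(\eta*u)$ is adapted at scale $r$ when $u$ is adapted at scale $r'$. Then $\cR'u$ is constant on each $H^r$, which contains the support of $\bar F_H$.

Put $\varrho=2t/\ell$. In the annulus, the angular mode $\nu\ne0$ has $(1+\varrho^{2|\nu|})/(1-\varrho^{2|\nu|})$ times the energy of its harmonic extension to the whole disc. The mode $\nu=0$ has no energy. So $P$ increases the Dirichlet integral in each disc by at most the factor $(1+\varrho^2)/(1-\varrho^2)$. Convolving the indicator of these discs with $\eta$ gives exactly $\pi/4$. Hence (b) holds with the constant weight
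\begin{equation}\label{C}
w\Bigl(1+\frac\pi2\,\frac{\varrho^2}{1-\varrho^2}\Bigr)\le w\,(1+2\pi m^{-2}+Cm^{-3}).
\end{equation}

\smallskip
{\it Choice of the constants.} Perform $k$ cycles, each consisting of a run of $n$ steps, Step B and Step C. The scales match the holes if $\Lambda=10m^2\prod_{i<n}M_i$.

Decrease $p_*$ so that $Cp_*\le\delta$ in (\ref{B}). Choose $\kappa_0$ so that $2q_0\le p_*$, and use $p_0=p_*$ in the first run. Take $m$ so large that $m^{-2-\alpha}\le p_*$, and use $p_0=m^{-2-\alpha}$ in all later runs. By (\ref{B}) and (\ref{C}), the constant weights never exceed
\[
(1+\delta)\,(1+2\pi m^{-2}+Cm^{-2-\alpha})^k
\le(1+\delta)\,e^{CSm^{-\alpha}}J/\sigma_k\le(1+\delta)^2J/\sigma_k
\]
for large $m$. Thus $W\le w_*$ at every step, as was assumed. Lastly choose $n$ so large that Step B always yields $p\le m^{-7}$, and that (\ref{P1}) holds.

\smallskip
{\it End of the proof.} After these cycles only $H_\infty$ is untreated. Make a final run, up to the last scale $r\le L^{1-\alpha/4}$, and let $L\to\infty$. Then $r=L^{1-\alpha/4-o(1)}$ and $D\subset B(0,3L)$. By (\ref{decay}), the probability that $D\ne\emptyset$ is $O(L^2r^{-2-\alpha})$. This tends to zero, because $(2+\alpha)(1-\alpha/4)>2$.

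If $D$ is empty, then $g_L$ is adapted, and all the factors are invariant under translations along $a=\cR g_L$. Given the history, the coordinate of the final field $\phi^{\rm fin}$ along $a$ is therefore Gaussian with variance $1/\kappa\cE(a)$. It is independent of the other coordinates. Since $|a-g_L|=O(r/L)$,
\[
\E[(\phi^{\rm fin},f)^2\mid\text{history}]\ge\frac{(a,f)^2}{\kappa\cE(a)}\ge\frac{\|\nabla g\|_2^2-o(1)}{\kappa w_*}.
\]

It remains to return to the original field. In a step leading to scale $r'$, each $a_I$ is supported in a disc of radius $r'$, so $\|a_I\|_2^2\le Cr'^2\cE(a_I)$. By Lemma 2(iii), this step changes $(\phi,f)$ by at most $Cr'\|f\|_2/\sqrt\kappa$ in root mean square. The sum over all steps is $O(r/L)$, which tends to zero. Consequently
\[
\rho_s(T)\ge\frac{T}{\kappa w_*}=\frac{\sigma_k}{(1+\delta)^4}\ge(1-\eps)\sigma_k ,
\]
and the Proposition is proved.

\medskip
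{\bf 5. Temperature dependence of $\lambda^2(0)/\lambda^2(T)$}.
Josephson links and general curves are obtained by replacing links with small circuits. The comparison rests on the following criteria.

\smallskip
{\bf Lemma 3.} {\it For $\tau>\tau_0>0$ there is $\eta>0$, locally uniform in $\tau$ and $\tau_0$, such that a positive sequence $w$ is $\tau$-admissible in either of two cases:

{\rm(i)} $|\ln[w(n+1)w(n-1)/w(n)^2]|\le\eta$ for all $n$;

{\rm(ii)} $w(n)=\E e^{-tn^2/2}$ for a random $t\ge0$ with $\Pr(t>\tau_0)\le\eta$.}

\smallskip
{\it Proof.} Let $\Gamma_v$ be the centred Gaussian density of variance $v$. Define $S_\tau:L^\infty(\mathbb R)\to\ell^\infty(\Z)$ by $S_\tau h(n)=(\Gamma_{1/\tau}*h)(n)$. This operator has a bounded right inverse $K_\tau$. Indeed, take $\psi$ with $\psi(n)=\delta_{n0}$ and with a smooth, compactly supported Fourier transform. Then $\psi=\Gamma_{1/\tau}*\psi_1$ for a Schwartz function $\psi_1$, and we may put $K_\tau c=\sum_nc_n\psi_1(\cdot-n)$.

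(i) Let $[x]$ be the integer nearest to $x$, and let $l_x(n)$ be the affine function that agrees with $\ln w$ at $[x]$ and $[x]+1$. Then $|l_x(n)-\ln w(n)|\le\eta(|n-x|+1)^2$. So the operator
\[
\tilde Sh(n)=\frac1{w(n)}\int e^{l_x(n)}\,\Gamma_{1/\tau}(n-x)\,h(x)\,dx
\]
tends to $S_\tau$ in norm as $\eta\to0$. Since $S_\tau1=1$, a Neumann series solves $\tilde S(1+K_\tau c)=1$ with $c$ small. Then $h=1+K_\tau c$ is positive, and $\tilde Sh=1$ is the required representation.

(ii) Put $v=\tau-\tau_0$, and split $\E e^{(\tau-t)n^2/2}$ according to whether $t<\tau$. The part with $t<\tau$ is the Laplace transform of a density that is at least $(1-\eta)\sqrt{v/\tau}\,\Gamma_v$. The other part is a sequence bounded by $\eta$. Because
\[
\int e^{sn}\,\Gamma_v(s)\,h(s/v)\,ds=e^{vn^2/2}S_vh(n),
\]
it is the Laplace transform of a signed density bounded by $\eta\|K_v\|\Gamma_v$. For small $\eta$ the sum of the two densities is positive. $\square$

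\smallskip
{\it Josephson chains.} Replace a London link of coupling $J_e$ by a chain of $K$ Josephson links of coupling $KJ_e$. This leaves $\rho_s(0)$ unchanged. With $\beta=J_e/T$, the current weight of the chain is $w(n)=[I_n(K\beta)/I_0(K\beta)]^K$.

Hartman and Watson [20] showed that for each $z>0$ there is a random $t>0$ with $I_{|\nu|}(z)/I_0(z)=\E e^{-t\nu^2/2}$ for all real $\nu$. So $w$ has the form in Lemma 3(ii), with $t$ a sum of $K$ independent variables. Since $I_\nu(z)/I_0(z)=1-\nu^2/2z+O(z^{-2})$, this sum tends to $1/\beta$ in probability as $K\to\infty$. The convergence is locally uniform in $\beta$. For large $K$ the chain is therefore $(1+\eps)T/J_e$-admissible. Replacing every link in this way, Lemma 1 gives
\begin{equation}\label{JL}
\rho_s^{\rm Josephson}(T)\ge\frac{\rho_s^{\rm London}((1+\eps)T)}{1+\eps}
\end{equation}
on any prescribed compact interval of positive temperatures. The subdivided $\cN_k$ is a subgraph of a finer square lattice, with equal couplings. After renaming $\eps$, this completes the proof of Theorem 1.

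\smallskip
{\it Fuses.} A {\it fuse} with threshold $T_e\in[0,1]$ is a bundle of
\[
N_e=\lceil\mu^{-2}e^{T_e/2\mu}\rceil
\]
parallel London links of small coupling $\mu$. All its links are given the same $A_e$. Drawing them apart changes $A_e$ by $O(L^{-2})$, which by (\ref{up}) does not affect (\ref{def}). Put $x=e^{-T/2\mu}$.

Suppose first that $\eps\le T\le T_e$. The current weight $w$ of the fuse has generating function $(\sum_nx^{n^2}z^n)^{N_e}$. By Jacobi's triple product, this is proportional to
\[
\prod_{i\ge1}\bigl[(1+x^{2i-1}z)(1+x^{2i-1}/z)\bigr]^{N_e}.
\]
So $w$ is proportional to the law of a sum of independent variables with values in $\{0,1\}$ or $\{0,-1\}$. Its variance is at least $N_ex/2\ge\mu^{-2}/2$.

Every exponential tilt of $w$ is again such a law. Its variance $s^2$ is at least as large, by the inequality for shifted lattices in Lemma 1. For such laws the local limit theorem holds in the uniform form [21]
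\[
\sup_n\bigl|s\Pr(n)-\Gamma_1((n-\text{mean})/s)\bigr|\le C/s .
\]
Tilting does not change the ratio $w(n+1)w(n-1)/w(n)^2$. Moving the mean to $n$ shows that this ratio is $1+O(\mu)$, uniformly in $n$. By Lemma 3(i), the fuse is $\eps^2/J$-admissible for small $\mu$. In series with a link of coupling $J$ it is therefore $(1+\eps)T/J$-admissible.

Suppose next that $T\ge T_e+\eps$. Then $N_ex\le2\mu^{-2}e^{-\eps/2\mu}$, which tends to zero with $\mu$. The phase weight of the fuse is
\[
e^{-U(u)}=\Bigl(1+2\sum_{n\ge1}x^{n^2}\cos nu\Bigr)^{N_e},
\]
so $U$ and $U''$ tend to zero uniformly. We say that the fuse is {\it blown}.

This remains true when each link of the fuse is replaced by a long Josephson chain. For the chain, $w(n)\le w(1)^{|n|}$, because $I_n^2\ge I_{n-1}I_{n+1}$. For large $K$ one has $w(1)\le2x$ on $\eps\le T\le1+\eps$, and $w(1)$ decreases with $T$.

\smallskip
{\it Proof of Theorem 2.} We may assume $\eps<1/10$. By monotonicity, $\rho_*\ge2/\pi$ on $[0,1)$. Apply the Proposition with $J=\max\{2/\kappa_0,2\rho_*(0)\}$ and $e^S=\pi J/2$. For $T<1$ let $k(T)$ be the largest $k$ with $(1-3\eps)\sigma_k\ge\rho_*(T)$. This function is non-decreasing and bounded, and for large $m$
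\[
\rho_*(T)\le(1-3\eps)\sigma_{k(T)}\le(1+\eps)\rho_*(T).
\]
Take the network $\cN_{k(0)}$. In series with each link $e$, insert a fuse with threshold
\[
T_e=\sup\{T<1:\ e\in\cN_{k(T)}\}.
\]
Then take $\mu$ small. For the Josephson version, afterwards replace all links by chains with $K$ large.

At $T=0$ a fuse has coupling $N_e\mu\ge1/\mu$. So $\rho_s(0)$ differs arbitrarily little from its value for $\cN_{k(0)}$, which is $(1+O(\eps))\rho_*(0)$.

Let $\eps\le T<1-\eps$ and $k=k(T+\eps)$. All links of $\cN_k$ have $T_e\ge T+\eps\ge(1+\eps)T$. Use (\ref{JL}) in the Josephson case, and then Lemma 1 to delete the other links and remove the fuses. This compares the network with the London network $\cN_k$ at a temperature at most $(1+\eps)^2T$. Since $T\le\pi\rho_*(T+\eps)/2$ and $(1+\eps)^2(1-3\eps)\le1-\eps$, inequality (\ref{P2}) applies. It gives $\rho_s(T)\ge(1-C\eps)\rho_*(T+\eps)$.

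Let $\eps\le T<1+\eps$ and $k=k(T-\eps)$. Every link outside $\cN_k$ has a blown fuse. Use (\ref{up}) with the gauge (\ref{gauge}) for $\cN_k$, treating each blown fuse as one link. Extend the gauge to the new nodes as follows. On a link of $\cN_k$, spread $A_e-\nabla_e\chi$ evenly over the ordinary part. On any other link, put it entirely across the fuse. The first group contributes at most $(1+\eps)\sigma_k$ to $\rho_s$. The contribution of the second tends to zero with $\mu$. Hence $\rho_s(T)\le(1+C\eps)\rho_*(T-\eps)$.

Let $T\ge1+\eps$, so that all fuses are blown. Integrate out the new nodes. Up to a constant, the weight of each link is then $1+b_e(u)$, where $b_e$ is smooth and even, $\eta\le b_e\le2\eta$, and $\eta$ is small. Expand the product over links, and call a link open if $b_e$ is chosen. Given the phases, links are open independently, with probability at most $2\eta$. So the open clusters are dominated by subcritical percolation.

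Each term of the expansion is even in $s$. The response is therefore the average of the responses of the open subgraphs. On a cluster $\mathcal C$, choose the gauge that vanishes on a spanning tree. Then $A_e-\nabla_e\chi$ is the flux through a loop in $\mathcal C$, which is $O(|\mathcal C|^2L^{-2})$. Only clusters meeting the support of $A$ contribute, and $|\mathcal C|$ has bounded moments. By (\ref{up}) the response is $O(L^{-2})$, so $\rho_s(T)=0$. Replacing $\eps$ by $\eps/C$ now gives (\ref{th2}).

Finally, stack copies of the network and join corresponding nodes of the square lattice by vertical links of any strength. Apply the same in-plane field $A$ to every layer. By Lemma 1, deleting the vertical links can only lower the response, and the same is clear at $T=0$. They contribute nothing to (\ref{up}) when the same gauge is used in all layers. So both bounds hold per layer for $T\le1$. $\square$

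\smallskip
The Uemura slope $T_c/\rho_s(0)$ of planar Josephson networks thus takes a dense set of values in $(0,\pi/2]$, and the constant in (\ref{EK}) cannot be lowered. Given (\ref{NK}), the decreasing curves $\lambda^{-2}(T)$ that such networks can approach are exactly those with $\rho_s(T)\ge2T/\pi$ below $T_c$. A final drop larger than $2T_c/\pi$ does not contradict (\ref{NK}), since it may be spread over the window of width $2\eps$ left by (\ref{th2}). The curve of [2] is one member of this family. It can also be approached with arbitrarily strong interlayer coupling, so its shape alone does not certify two-dimensionality. The networks constructed here have very large periods, and the results concern what classical phase fluctuations allow, rather than the structure of any particular cuprate.

\medskip
{\bf References}

{\small
1. Y.J.~Uemura et al., Phys. Rev. Lett. {\bf 62}, 2317 (1989).

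2. G.~Sergeeva, ``Uemura plot as a certificate of two-dimensional character of superconducting transition for quisi-two-dimensional HTS'', arXiv preprint (February 2001).

3. D.R.~Nelson and J.M.~Kosterlitz, Phys. Rev. Lett. {\bf 39}, 1201 (1977).

4. V.J.~Emery and S.A.~Kivelson, Nature {\bf 374}, 434 (1995).

5. A.~Paramekanti, N.~Trivedi and M.~Randeria, Phys. Rev. B {\bf 57}, 11639 (1998).

6. T.~Hazra, N.~Verma and M.~Randeria, Phys. Rev. X {\bf 9}, 031049 (2019).

7. J.S.~Hofmann, D.~Chowdhury, S.A.~Kivelson and E.~Berg, npj Quantum Mater. {\bf 7}, 83 (2022).

8. M.~Hasenbusch and K.~Pinn, J. Phys. A {\bf 30}, 63 (1997).

9. E.W.~Carlson, S.A.~Kivelson, V.J.~Emery and E.~Manousakis, Phys. Rev. Lett. {\bf 83}, 612 (1999).

10. Y.L.~Loh and E.W.~Carlson, Phys. Rev. B {\bf 75}, 132506 (2007); cond-mat/0611719.

11. G.W.~Milton, {\it The Theory of Composites} (Cambridge University Press, 2002).

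12. J.~Fr\"ohlich and T.~Spencer, Commun. Math. Phys. {\bf 81}, 527 (1981).

13. D.H.U.~Marchetti and A.~Klein, J. Stat. Phys. {\bf 64}, 135 (1991).

14. J.~Dimock and T.R.~Hurd, Commun. Math. Phys. {\bf 137}, 263 (1991).

15. OpenAI, ``The critical correlation exponent of the planar XY model'', preprint, github.com/openai/math (2026).

16. B.~Durand, A.~Romashchenko and A.~Shen, J. Comput. Syst. Sci. {\bf 78}, 731 (2012).

17. O.~Regev and N.~Stephens-Davidowitz, SIAM J. Discrete Math. {\bf 31}, 749 (2017).

18. M.~Aizenman, M.~Harel, R.~Peled and J.~Shapiro, arXiv:2110.09498 (2021).

19. D.J.~Scalapino, S.R.~White and S.C.~Zhang, Phys. Rev. B {\bf 47}, 7995 (1993).

20. P.~Hartman and G.S.~Watson, Ann. Probab. {\bf 2}, 593 (1974).

21. J.~Pitman, J. Combin. Theory A {\bf 77}, 279 (1997), where this bound is attributed to Platonov.
}

\end{document}
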